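# Exact displacement law of the solar GES boundary in EiBI gravity

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The Gravito-Electrostatic Sheath (GES) model places the solar surface boundary (SSB) where the interior self-gravity peaks. A numerical study has reported that Eddington-inspired Born–Infeld (EiBI) gravity moves this boundary outwards by 14.28%. We treat the same equations analytically for every admissible value of the dimensionless EiBI coupling, $-1<\beta<\infty$. At fixed central density and temperatures, the SSB radius is proved to increase strictly with $\beta$, so that each radius corresponds to exactly one EiBI parameter. The radius vanishes as $(1+\beta)^{2/3}$ at the lower threshold and grows as $\beta^{1/2}$, with a logarithmic correction, at strong coupling. The constants in both laws are found exactly. At fixed enclosed mass and temperatures, the displacement is proved to have the opposite sign. For the largest solar coupling quoted in that study, rigorous bounds give an outward shift of 13.4–14.2% at fixed central density. The same $\beta$ gives an inward shift of 17.3–18.1% at fixed mass.

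## 1. Introduction

The solar plasma is confined by its own gravity and has no material wall. In the GES model of Dwivedi, Karmakar and Tripathy [1], the maximum of the self-gravity plays the part of the wall. This surface, the SSB, separates the solar interior plasma (SIP) from the solar wind.

EiBI gravity [2] changes the gravitational Poisson equation only inside matter. Its extra term acts as a pressure quadratic in the density, and it can support even a pressureless star [3]. Its parameter $\chi$ has been constrained by solar models [4] and by the sizes of gravitationally bound objects [5].

Das and Karmakar [6] combined the two frameworks. By numerical integration they found the SSB at 4 Jeans lengths, against the Newtonian 3.5, and they observed an outward trend over a few values of $\chi$. They later studied waves about a homogeneous background [7]. The static structure equation is a generalized Emden equation, which Chavanis [8] used for dark-matter haloes. Chakrabarti [9] recently solved it numerically to obtain the EiBI Bonnor–Ebert mass, and noted its regularity threshold and the cusp that forms there. None of these works establishes how the gravity maximum moves at general coupling.

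We determine this here. We prove the direction of the displacement over the whole admissible range, derive sharp laws at both ends of that range, and enclose the solar value between rigorous bounds. We also show that the direction reverses when the mass is held fixed in place of the central density.

Section 2 contains the model and the proofs. Section 3 collects the results and compares them with earlier work, and Section 4 concludes. Two appendices treat the viscous flow and the numerical bounds.

## 2. Physical model and mathematical formalism

*2.1 Model description*

We use the model of Ref. [6]: a steady, spherical, quasi-neutral, unmagnetized plasma of Boltzmann electrons and isothermal viscous ions. The radius $\xi$ is measured in Jeans lengths $\lambda_J$, the Mach number $M$ refers to the sound speed $c_s$, and the electrostatic potential $\Phi$ is in units of $T_e/e$. The normalized density is $N=e^\Phi$ and the normalized self-gravity is $g$. The SSB is the first radius at which $dg/d\xi=0$.

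*2.2 Governing equations*

Put $\alpha=1+T_i/T_e$, $\eta=\nu/(c_s\lambda_J)$ and $\kappa=\chi/(16\pi G\lambda_J^2)$, where $\nu$ is the kinematic viscosity. The SIP equations [6] are

$$MM'=-\alpha\Phi'-g+\eta\,(M'+2M/\xi)',\qquad (\xi^2NM)'=0,\qquad (\xi^2g)'=\xi^2N+\kappa(\xi^2N')'.\tag{1}$$

At a regular centre the constant $\xi^2NM$ vanishes. Hence $M=0$ and $g=-\alpha\Phi'$. Appendix A shows that the flowing solutions of Ref. [6] tend to this one as their starting point approaches the centre.

With $N_c=N(0)$, define

$$x=\xi\sqrt{N_c/\alpha},\qquad \beta=\kappa N_c/\alpha,\qquad \gamma=1+\beta,\qquad n=N/N_c=e^{-\theta},\qquad w=\beta n.$$

Equations (1) become

$$(1+w)\,\theta_x=\frac{m}{x^2},\qquad m=\int_0^x x^2n\,dx,\qquad \theta(0)=0,\qquad g=\sqrt{\alpha N_c}\;\theta_x.\tag{2}$$

Equivalently, $\nabla^2h=n$ with $h=\theta+\beta(1-n)$.

A smooth centre with attractive gravity requires $\beta>-1$ [9], which we assume. Then $n$ is an analytic, Lipschitz function of $h\ge0$. The solution is therefore unique and global, it is analytic in $(x^2,\beta)$, and $n$ decreases outwards.

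*2.3 SSB analysis*

### 2.3.1 Existence of the SSB

We start from the Milne variables $u=x^3n/m$ and $v=x\theta_x$ [10], and set

$$s=\frac{w}{1+w},\quad p=sv,\quad F=u+p,\quad j=3-u,\quad D=v-j,\quad \delta=\frac Dv,\quad V=(1+w)v=\frac mx.$$

Since $n$ decreases, $3n<u<3$. Near the centre, $v=x^2/3\gamma+O(x^4)$ and $j=x^2/5\gamma+O(x^4)$. Let a dot denote $x\,d/dx$. Equation (2) gives $\dot\theta=v$, $\dot m=um$, $\dot w=-p(1+w)$ and

$$\dot u=-uD,\qquad \dot v=v(F-1),\qquad \dot s=-s(1-s)v,\qquad \dot F=-FD+2p(F-2).\tag{3}$$

Also $\dot g/g=F-2$, and $F(0)=3$.

If $F>2$ everywhere, then $\theta_x$ increases, $n$ decays exponentially and $m$ is bounded. Equation (2) then gives $\theta_x\to0$, a contradiction. So $F$ first reaches 2 at a finite radius $x_*$, which is the SSB. A star denotes a value there, and **all inequalities in Sections 2.3.1–2.3.4 refer to $0<x\le x_*$.**

By Eq. (3), $(mD)^{\cdot}=mv(F-1)$ and $(mv)^{\cdot}=mv(F-1+u)$. Thus $\delta$ is a weighted mean:

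$$\delta=\frac1{mv}\int_0^{x}\frac{F-1}{F-1+u}\,d(mv).\tag{4}$$

In particular $D>0$ and $\dot F_*=-2D_*<0$. The SSB is therefore a nondegenerate maximum of $g$, and $x_*$ is analytic in $\beta$.

For $\beta\ge0$ we have $u\le F$. For $\beta\le0$ we have $F\le u<3$, and $F$ decreases by Eq. (3). Equation (4) then yields

$$\delta\ge\tfrac13\quad(\beta\ge0),\qquad\qquad \frac{F-1}{F+2}\le\delta\le\tfrac25\quad(\beta\le0).\tag{5}$$

For $\beta>0$, $s$ decreases outwards, and two further bounds hold:

$$\delta\ge\tfrac25\ \text{ wherever } s\ge\tfrac15,\qquad\qquad s_*\le\tfrac13.\tag{6}$$

The first follows by integrating $[mn^{1/5}(D-\tfrac25v)]^{\cdot}=\tfrac35mn^{1/5}v^2(s-\tfrac15)$.

For the second, suppose $s_*>1/3$ and choose $a$ with $1/s_*<a<3$. The function $u+v/a$ starts at 3 and is below 2 at $x_*$. Wherever it equals 2, however, its dot-derivative is at least
$$-uD+2-u=2-(a-1)u(2-u)\ge3-a>0.$$
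It therefore cannot fall through 2, a contradiction.

### 2.3.2 Response to the EiBI parameter

Because $u$ decreases strictly, it can serve as the radial coordinate. Let $\partial$ denote the $\beta$-derivative at fixed $u$, and define

$$W=\partial\ln x^2,\quad B=\partial\ln v,\quad X=\partial\ln n,\quad \Pi=\partial p,\quad U=X+(1+w)B,\quad Z=(1+w)(1+\beta U).$$

At the centre, $W=1/\gamma$, $B=X=0$ and $Z=\gamma$. Differentiating $x^2=uv(1+w)/n$ and $p=\beta nv/(1+w)$ gives

$$W=B+\frac{n-X}{1+w},\qquad \Pi=\frac{nvZ}{(1+w)^3}=\frac{nv\,[1+\beta(2B-W)]}{1+w}.\tag{7}$$

For any quantity $y$ we have $(\partial y)^{\cdot}=D\,\partial(\dot y/D)$. Since $\partial D=vB$ and $\partial F=\Pi$,

$$\dot W=-\frac{2B}{\delta},\qquad \dot X=\frac{jB}{\delta},\qquad \dot B=\Pi-\frac{(F-1)B}{\delta}.\tag{8}$$

Using $j-wD=(1+w)(3-F)$, we obtain

$$(mDB)^{\cdot}=mD\,\Pi,\qquad \dot Z=-2\beta(1+w)^2(F-2)B/\delta.\tag{9}$$

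As long as $Z>0$, Eqs. (7)–(9) make $\Pi$, $B$, $X$ and $U$ positive in turn. These signs prevent $Z$ from reaching zero: $Z\ge1$ by definition if $\beta\ge0$, and $Z$ is nondecreasing if $\beta<0$. Hence

$$\Pi,\;B,\;X>0\quad\text{for all }\beta>-1,\qquad\qquad Z\ge\gamma\quad\text{for }\beta<0.\tag{10}$$

Differentiating the condition $u+p=2$ gives $du_*/d\beta=-u_*\Pi_*/2$. Consequently,

$$\frac{d\ln x_*^2}{d\beta}=\Big(W+\frac\Pi D\Big)_*,\qquad \frac{d\ln v_*}{d\beta}=\Big(B+\frac{\Pi}{2D}\Big)_*>0,\qquad \frac{dp_*}{d\beta}>0.\tag{11}$$

The function $V=v^2/(v-p)$ increases with both $v$ and $p$ when $s<1/2$. By Eq. (6), therefore,

$$dV_*/d\beta>0\qquad\text{for all }\beta>-1.\tag{12}$$

The sign of $dx_*/d\beta$ needs more work, because $W$ decreases outwards and might become negative.

### 2.3.3 Displacement for $\chi\ge0$

If $W_*\ge0$, Eq. (11) already gives $dx_*/d\beta>0$. Assume then that $W_*<0$.

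*Reduction to one inequality.* Put $Y=1/\gamma-W$ and $R=\theta-1+n$. By Eq. (8), $\dot Y>0$ and $\dot X=j\dot Y/2$. Since $j$ increases, $X\le jY/2$. Equations (7) and (8) also give

$$\big[(1+w)(vY/2-X)\big]^{\cdot}=\dot R/\gamma-V(jY/2-X)\le\dot R/\gamma.$$

Integrating, and using $X\le jY/2$ again, we find $(1+w)DY\le2R/\gamma$.

At the SSB, Eq. (7) gives $\Pi\ge nv/(1+w)$, and $(1+w)D=v-1-w$. Hence, at the SSB,

$$\gamma(1+w)(DW+\Pi)\ \ge\ (1+w)D-2R+\gamma nv\ =\ 1-\Xi+n(v-2)+w(v-1),\tag{13}$$

where $\Xi=2\theta_*-v_*$. Two bounds on $\Xi$ will show that the right side is positive.

*First bound.* Equation (5) gives $j\le2v/3$. Thus $v_*\ge\frac32(1+p_*)\ge\frac32$, and
$$dv/d\theta=F-1\ge\max(1,\;2-2v/3).$$
So $v$ reaches $3/2$ no later than $\theta=\frac32\ln2$, and $v-\theta$ never decreases. Therefore $v_*-\theta_*\ge\frac32(1-\ln2)>0.46$, that is,

$$\Xi<v_*-0.92.\tag{14}$$

*Second bound.* Let $f=3-F$, so that $\Xi=\int_0^{\theta_*}f\,d\theta$. From Eq. (3),

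$$\big[m(1+w)^2f/n\big]^{\cdot}=m(1+w)^2v\,(3-5s)/n.$$

As $s$ is nonincreasing, $f$ is positive only on a final interval. On that interval $s\le3/5$, and $f$ runs from 0 to 1.

Define $k(s)=\max(s-\frac16,0)$ for $s<\frac15$, and $k(s)=\max(s-\frac4{15},0)$ for $s\ge\frac15$. On the final interval, Eqs. (3), (5) and (6) give

$$\frac{df}{d\theta}=2\delta f+(3\delta-2s)(1-f)\ \ge\ \tfrac23-2(1-f)\,k(s).$$

Multiplying by $3f/2$ and using $f(1-f)\le1/4$ gives $f\le\frac32f\,df/d\theta+\frac34k$. We integrate this using $ds/d\theta=-s(1-s)$. The part $\frac16\le s\le\frac15$ contributes at most 0.004 to $\int k\,d\theta$, so

$$\Xi\le\frac34+\frac34\int_0^{3/5}\frac{k\,ds}{s(1-s)}\le\frac34+\frac34\Big(0.004+\frac{11}{15}\ln\frac{11}6-\frac4{15}\ln\frac94\Big)<0.925.\tag{15}$$

*Conclusion.* Suppose the right side of Eq. (13) is not positive. Then $\Xi\ge1-n_*(2-v_*)$. Equations (15) and (14) give, respectively,
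$$n_*(2-v_*)>0.075,\qquad (1-n_*)(2-v_*)<0.08.$$
Thus $v_*<2$ and $n_*/(1-n_*)>0.93$. But $2\theta_*=v_*+\Xi\ge2v_*-1\ge2$, so $n_*/(1-n_*)\le1/(e-1)<0.59$. This contradiction proves $dx_*/d\beta>0$ for $\beta\ge0$.

### 2.3.4 Displacement for $\chi<0$

The last of Eqs. (3) can be written

$$\frac{d}{d\theta}\big[(F-2)(1+w)^2\big]=-F\delta\,(1+w)^2.\tag{16}$$

The bracket falls from $\gamma^2$ to 0. By Eq. (5), $F\delta\ge\frac12(F-2)+\frac12$. We integrate with the factor $e^{\theta/2}$, use $1+w\ge\gamma$, and write $q=e^{\theta_*/2}$:

$$2\gamma^2\ge\gamma\int_0^{\theta_*}e^{\theta/2}(1+w)\,d\theta=2\gamma\,[\,q-1+\beta(1-1/q)\,].$$

This rearranges to

$$(q-1)^2\le\gamma.\tag{17}$$

Next, $Z\ge\gamma$ is equivalent to $U\le(1-n)/(1+w)$. We insert this into Eq. (7) and use $X<U$, $B>0$ and $\delta\le2/5$. At the SSB this gives

$$(1+w)^2\Big(W+\frac\Pi D\Big)>\frac{5\gamma n}{2(1+w)}-T,\qquad T=(1-n)^2-\gamma n^2.\tag{18}$$

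If $T\le0$, the right side is positive. If $T>0$, Eq. (17) with $n=q^{-2}$ gives $T\le\gamma n(1+2/q)$. It then suffices to show that $(1+2/q)(1+w)\le5/2$.

- For $q\ge4/3$, this follows from $1+w<1$.
- For $q<4/3$, the condition $T>0$ gives $1+w=1-n+\gamma n<(1-n)/n<7/9$. The product is then below $7/3$.

Hence $dx_*/d\beta>0$ for $-1<\beta<0$ as well.

### 2.3.5 Limiting properties of the SSB

*Lower threshold.* Let $\gamma\to0$. By Eq. (17), $\theta_*\to0$. Hence $u\to3$ and $1+w\sim\gamma+\theta$, uniformly in the SIP. Equation (16) gives

$$\gamma^2=\int_0^{\theta_*}F\delta\,(1+w)^2d\theta,\qquad 0\le F-2\le\frac{\gamma^2}{(1+w)^2}.$$

Since $F\delta\le6/5$, we have $\theta_*/\gamma\to\infty$.

Fix a large $L$. Then $F-2=O(L^{-2})$ for $\theta\ge L\gamma$. Because $\theta\le v\le2\theta$, the region $\theta\le L\gamma$ carries at most a fraction $2/L$ of the weight in Eq. (4) once $\theta\ge L^2\gamma$. There, consequently, $F\delta=\frac12+O(1/L)+o(1)$. The region $\theta\le L^2\gamma$ adds only $O(\gamma^3)$ to the integral.

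Letting $\gamma\to0$ and then $L\to\infty$, we obtain $\theta_*^3\sim6\gamma^2$ and $v_*\sim\theta_*$. Since $x^2=uv(1+w)/n$,

$$x_*\sim\sqrt3\;6^{1/3}(1+\beta)^{2/3}\qquad(\beta\to-1).\tag{19}$$

*An exact radius formula.* Put $\rho=x/x_*$ and $\langle y\rangle=\pi\int_0^1y\,\rho\sin\pi\rho\,d\rho$, so that $\langle1\rangle=1$. Green's identity for $h_*-h$ and $\sin(\pi\rho)/\rho$ gives $x_*^2\langle n\rangle=\pi^2\langle h_*-h\rangle$. That is,

$$x_*^2=\pi^2\left[\beta+\frac{\langle\theta_*-\theta\rangle-w_*}{\langle n\rangle}\right].\tag{20}$$

Let $\beta>0$. Since $m/x^3$ decreases,

$$\tfrac12V_*(1-\rho^2)\le h_*-h\le(1+w_*)(e^{\theta_*-\theta}-1).\tag{21}$$

By concavity of the logarithm, $\theta_*-\theta\ge(1-\rho^2)\ln(1+v_*/2)$. The bound $v_*\ge\frac32(1+p_*)$ reads $v_*\ge3(1+w_*)/(2-w_*)$, and Eq. (6) gives $w_*\le1/2$. With $\langle1-\rho^2\rangle=6/\pi^2$, we get

$$\langle\theta_*-\theta\rangle\ge\frac6{\pi^2}\ln\frac{7+w_*}{4-2w_*}>0.6\,\big(0.55+\tfrac58w_*\big)>w_*.$$

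Therefore

$$x_*>\pi\sqrt\beta\qquad\text{for every }\beta>0.\tag{22}$$

*Strong coupling.* Put $z=x/\sqrt\beta$ and $\varphi=1-h/\beta=n-\theta/\beta$, so that $\nabla_z^2\varphi=-n$. As a function of $\varphi$, the density $n$ is 1-Lipschitz and tends locally uniformly to $\max(\varphi,0)$ as $\beta\to\infty$. Hence $\varphi$ converges in $C^1$ on bounded intervals. Its limit is $\sin z/z$ for $z\le\pi$, which is the pressureless star of Ref. [3], and $\pi/z-1$ beyond.

At fixed $z>\pi$, the inequality $\theta\ge-\beta\varphi$ makes $n$ exponentially small, while $V/\beta=-z\varphi_z\to\pi/z$. Thus
$$F=\frac{x^2n}{V}+\frac{wV}{(1+w)^2}\to0$$
there. Together with Eq. (22), this gives $z_*\to\pi$ and $V_*\sim\beta$. Since $w_*\le1/2$, it follows in turn that $u_*\to0$, $p_*\to2$, $w_*\sim2/\beta$ and $\theta_*=\ln(\beta^2/2)+o(1)$.

The averages in Eq. (20) have the limits

$$\langle n\rangle\to\frac12,\qquad \langle\theta\rangle\to-\frac1\pi\int_0^\pi z\sin z\,\ln\frac{\sin z}{z}\,dz=1+\ln\frac\pi2-\frac{{\rm Si}(\pi)}\pi,$$

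where Si is the sine integral. To justify the second limit, note that Eq. (21) gives $\beta n\ge V_*(1-\rho)/2-\theta_*$. So $\theta\le{\rm const}-\ln(1-\rho)$ outside a layer of width $O(\theta_*/\beta)$, and dominated convergence applies there. The layer itself contributes $O(\theta_*^2/\beta)\to0$. Equation (20) now yields

$$x_*^2=\pi^2\Big[\beta+4\ln\beta-2-2\ln\pi+\frac2\pi{\rm Si}(\pi)+o(1)\Big]\qquad(\beta\to\infty).\tag{23}$$

## 3. Results and discussions

The SSB lies at

$$\xi_{SSB}=\sqrt{\alpha/N_c}\;x_*(\beta),\qquad \beta=\frac{\chi N_c}{16\pi G\lambda_J^2\,\alpha},$$

where $x_*$ is a single universal function. The analysis establishes four results.

**(i) Displacement law.** *At fixed central density and temperatures, $d\xi_{SSB}/d\chi>0$ for every $\beta>-1$. The radius runs from 0 to $\infty$, with the limiting laws (19) and (23).* Every SSB radius therefore determines exactly one $\chi$.

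**(ii) Reversal at fixed mass.** If $M_{SIP}$ is the mass inside the SSB, restoring units in $V=m/x$ gives

$$r_{SSB}=\frac{GM_{SIP}}{\alpha c_s^2\,V_*(\beta)}.$$

By Eq. (12), *at fixed mass and temperatures $r_{SSB}$ decreases strictly with $\beta$.* Every equilibrium with $\chi>0$ is thus smaller than the Newtonian one of the same mass, and every equilibrium with $\chi<0$ is larger. The outward shift in (i) compares bodies of different mass. This matters for the Sun, whose mass is measured directly while its central density is inferred.

**(iii) Sharp size constraint.** In physical units, Eq. (22) reads

$$\chi<\frac{16}{\pi}\,G\,r_{SSB}^2,$$

whatever the temperatures and central density. By Eq. (23), the constant cannot be lowered. The scaling is that of Avelino [5]. The smaller constant $4/\pi$ adopted in Ref. [7] is not required for a GES equilibrium to exist.

**(iv) Solar values.** Take $T_i/T_e=0.4$ and $\lambda_J=3.1\times10^8$ m as in Ref. [6], and set $N_c=1$. The upper limit $\chi=10^8$ kg$^{-1}$ m$^5$ s$^{-2}$ quoted there gives $\beta=0.2217$, just below $2/9$. Table 1 lists the bounds proved in Appendix B.

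**Table 1: Earlier numerical values and present rigorous bounds**

| Quantity | Ref. [6] | Present (EiBI entries at $\beta=2/9$) |
|---|---|---|
| Newtonian $\xi_{SSB}$ | 3.5 | 3.556–3.563 |
| EiBI $\xi_{SSB}$ | 4.0 | 4.040–4.062 |
| Shift at fixed central density | 14.28% outwards | 13.4–14.2% outwards |
| Shift at fixed mass | not treated | 17.3–18.1% inwards |

The earlier radii are within 2% of these values. By (i), every $\chi$ in $(0,10^8]$ gives a positive shift below 14.2% for this central density.

The force balance is $g=\alpha|\Phi'|$ at every radius. The equality $g=|\Phi'|$, used as an approximation at the SSB in Ref. [6], is therefore exact only for cold ions.

## 4. Conclusions

We have determined how the GES boundary responds to EiBI gravity over the entire range in which a regular attractive equilibrium exists. Increasing the coupling $\beta$ always moves the boundary outwards at fixed central density, and always moves it inwards at fixed mass. Both limiting regimes obey explicit laws, and the reported solar shift is now enclosed by rigorous bounds.

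These results concern the isothermal, unmagnetized model, whose SSB should not be identified with the photosphere. Whether the displacement law survives a temperature gradient or non-Maxwellian electrons remains open.

**Data availability statement**

No data were generated and no simulations were performed. The numerical bounds follow from the finite arithmetic in Appendix B.

# Appendices

## Appendix A. OFF-CENTRE INITIAL DATA WITH FLOW AND VISCOSITY

Let $\chi\ge0$ and $0\le\eta\sqrt{N_c}<\alpha$; the solar $\eta$ is far smaller than this limit. Write $E=-\Phi'$. The data of Ref. [6] at a starting radius $\xi_i>0$ are $N=N_c$, $E=0$, $g=\xi_iN_c/2$ and $M=\xi_i\sqrt{N_c}/2$.

Put $\mu=\xi_i^3N_c/2+\int_{\xi_i}^\xi\xi^2N\,d\xi$. Equations (1) give $M=\xi_i^3N_c^{3/2}/(2\xi^2N)$, $g=\mu/\xi^2-\kappa NE$ and

$$\eta(ME)'+b\,(E-E_0)=0,\qquad b=\alpha+\kappa N-M^2,\qquad E_0=\frac{\mu/\xi^2-2M^2/\xi}{b}.$$

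Work on a bounded interval, for as long as $\Phi$ and $E$ stay within 1 of the regular solution. There $E_0=O(\xi)$, $E_0'=O(1)$ and $(ME_0)'=O(\xi_i)$. Also $b+\eta M'\ge\alpha-\eta\sqrt{N_c}-o(1)>0$ as $\xi_i\to0$.

The difference $\Delta=E-E_0$ vanishes at $\xi_i$ and obeys
$$\eta M\Delta'+(b+\eta M')\Delta=-\eta(ME_0)'.$$
Since $M>0$, this equation is damped and $\Delta=O(\xi_i)$. Thus Eq. (2) holds with an error $O(\xi_i)$.

By Gronwall's inequality, $\Phi$, $E$ and $g$ differ from the regular solution by $O(\xi_i)$. This also keeps the assumed bound in force on the whole interval. As the SSB is a strict maximum, the peak of $g$ near it converges to $\xi_{SSB}$, whatever the value of $\eta$ in the stated range.

## Appendix B. RIGOROUS BOUNDS FOR THE SOLAR VALUES

Use $j$ as the coordinate, with primes now denoting $d/dj$. Write $\ell=j/v=\frac35+jc$ and $A=(3-j)(1-\ell)$. Equations (3) become

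$$\mathcal E_1\equiv A\ell'+\ell\,[(5-2j)c+s-\tfrac15]=0,\qquad \mathcal E_2\equiv As'+s(1-s)=0,$$

with $s(0)=\beta/\gamma$ and $c(0)=[1-5s(0)]/35$. The SSB is the first root of $j(1-s/\ell)=1$. Integrating $d\ln x^2/dj=2\ell/(jA)$ gives

$$x_*^2=\frac{15\gamma j_*}{3-j_*}\,e^{I},\qquad I=\int_0^{j_*}\frac{5c}{A}\,dj.\tag{B1}$$

Let $[a_0,a_1,a_2,a_3]$ denote the cubic $10^{-4}\sum a_ij^i$. We use the following comparison functions.

- For $\beta=0$: $s_\pm=0$, $c_-=[285,92,31,11]$ and $c_+=[286,93,32,19]$.
- For $\beta=2/9$: $c_-=[25,145,34,10]$, $s_+=[1819,-1240,119,37]$, $c_+=[27,146,35,20]$ and $s_-=[1818,-1240,118,33]$.

Their residuals are polynomials of degree at most 8. Table 2 lists the coefficients through $j^5$, to two decimals. In each row the absolute values of the remaining coefficients sum to less than 0.4. The indicated signs hold on $[0,1]$ for $\beta=0$ and on $[0,1.12]$ for $\beta=2/9$.

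**Table 2: Coefficients of $10^4\,\mathcal E$**

| $\beta$ | Residual | $1$ | $j$ | $j^2$ | $j^3$ | $j^4$ | $j^5$ | Sign |
|---|---|---|---|---|---|---|---|---|
| 0 | $\mathcal E_1(c_-,0)$ | −3.00 | 0.05 | −3.30 | −0.04 | −35.99 | −0.60 | − |
| 0 | $\mathcal E_1(c_+,0)$ | 1.20 | 3.76 | 1.08 | 59.64 | −61.21 | −0.98 | + |
| 2/9 | $\mathcal E_1(c_-,s_+)$ | −3.60 | −1.33 | 0.38 | −2.33 | −33.17 | −1.40 | − |
| 2/9 | $\mathcal E_2(c_-,s_+)$ | 0.12 | 2.01 | 9.00 | −7.27 | 3.74 | −1.55 | + |
| 2/9 | $\mathcal E_1(c_+,s_-)$ | 4.20 | 0.85 | 4.12 | 70.66 | −61.72 | −3.85 | + |
| 2/9 | $\mathcal E_2(c_+,s_-)$ | −0.51 | 0.11 | −5.21 | −4.92 | 6.79 | −3.44 | − |

At $j=0$ we have $c_-<c<c_+$ and, for $\beta=2/9$, also $s_-<s<s_+$. In the exact equations $\ell'$ decreases with $s$, and $s'$ decreases with $\ell$. The signs in Table 2 therefore exclude a first contact with any comparison function, so these inequalities persist.

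For $\beta=0$, $j_*=1$. For $\beta=2/9$, the increasing function $j(1-s_-/\ell_+)$ is below 1 at $j=1.111$, while $j(1-s_+/\ell_-)$ exceeds 1 at $j=1.114$. Hence $1.111<j_*<1.114$.

The integrand in Eq. (B1) increases with $c$. For $c=c_\pm$ its Taylor coefficients are positive, and so is its fourth derivative. The two-point Gauss rule with $c_-$ therefore bounds $I$ from below, and Simpson's three-point rule with $c_+$ bounds it from above. Finally, $V=j/[\ell(1-s)]$ increases outwards while $u>1$. Rounding outwards gives:

| $\beta$ | $I$ | $x_*^2$ | $V_*$ |
|---|---|---|---|
| 0 | 0.1865–0.1895 | 9.037–9.065 | 1.555–1.558 |
| 2/9 | 0.0783–0.0842 | 11.660–11.781 | 1.885–1.898 |

Table 1 follows from $\xi_{SSB}^2=1.4\,x_*^2$ and, at fixed mass, from $r_{SSB}\propto1/V_*$.

**References**

[1] C.B. Dwivedi, P.K. Karmakar, S.C. Tripathy, Astrophys. J. 663 (2007) 1340.

[2] M. Bañados, P.G. Ferreira, Phys. Rev. Lett. 105 (2010) 011101.

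[3] P. Pani, V. Cardoso, T. Delsate, Phys. Rev. Lett. 107 (2011) 031101.

[4] J. Casanellas, P. Pani, I. Lopes, V. Cardoso, Astrophys. J. 745 (2012) 15.

[5] P.P. Avelino, Phys. Rev. D 85 (2012) 104053.

[6] S. Das, P.K. Karmakar, Solar GES-structure modified with EiBI gravity, Chin. J. Phys. 91 (2024) 157, arXiv:2412.01873.

[7] S. Das, P.K. Karmakar, Stability and wave dynamics in polytropic Eddington-inspired Born–Infeld gravitating solar plasmas, arXiv:2603.00964.

[8] P.-H. Chavanis, A predictive model of BEC dark matter halos with a solitonic core and an isothermal atmosphere, arXiv:1810.08948.

[9] N. Chakrabarti, Self-gravitating isothermal equilibria in Eddington-inspired Born–Infeld gravity: exact planar sheets and the Bonnor–Ebert critical mass, arXiv:2610.30716.

[10] S. Chandrasekhar, An Introduction to the Study of Stellar Structure, University of Chicago Press, 1939.
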